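\documentclass{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\title{Spectroscopy of Rotating Extremal Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We determine the spectrum of ${\cal N}=8$ and ${\cal N}=4$ supergravity in the near horizon geometry of extremal nonBPS black holes with any angular momentum on the ergo-free branch. All conformal weights are integers, for bosons and fermions and for every azimuthal number. Neither the weights nor their multiplicities depend on the angular momentum, so the modes fill $SU(2)$ multiplets even though rotation breaks this symmetry. The static spectrum of Larsen and Zeng is a special case. For the other extremal horizons, including those with an ergoregion, we determine the axisymmetric spectrum and show that it is universal.}

\begin{document}
\maketitle

\section{Introduction and Summary}

The holographic description of an extremal black hole begins with the conformal weights of the fields in its near horizon region. For the static nonBPS black holes of ${\cal N}=8$ and ${\cal N}=4$ supergravity these weights were computed by Larsen and Zeng \cite{LZ}. They found that every weight is an integer, for fermions as well as bosons, although no supersymmetry is preserved. In this paper we determine the spectrum when the black hole rotates.

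One expects rotation to spoil the result. For extreme Kerr and Kerr-Newman the weights of non-axisymmetric modes are generally not integers. They are found numerically and can be complex \cite{BH,GS}. The nonBPS black holes remain extremal, and have no ergoregion, for all angular momenta $|J|<J_*$, where $J_*$ is fixed by the charges \cite{Ras,Lar,AGJST}. On this {\it ergo-free branch} rotation breaks $SU(2)$ to $U(1)$, makes the scalars vary over the horizon, and couples the partial waves that were treated one at a time in \cite{LZ}. Nevertheless we find that {\it the spectrum does not change at all}.

The fluctuations split into five types of decoupled blocks \cite{CGLZ}. We label them by the spin $s=0,\frac12,1,\frac32,2$ of the massless 5D field from which they descend. Let ${\cal S}^{(s)}_h$ be the space of physical modes of weight $h$ in a block, and let $[j]$ be the $SU(2)$ multiplet of spin $j$. We establish two results.
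\begin{itemize}
\item {\it The ergo-free branch.} For every $|J|<J_*$ and every block,
\begin{equation}
\label{main}
{\cal S}^{(s)}_h\cong[h-1]\otimes[s]~,\qquad h=1,2,3,\ldots
\end{equation}
as representations of the unbroken $U(1)$. There are no other weights with ${\rm Re}\,h\geq\frac12$, real or complex, and no logarithmic modes. At $J=0$ this is the spectrum of \cite{LZ}, where its product form was also observed.
\item {\it All other extremal horizons.} Consider a theory with $n_{\rm sc}$ scalars and $n_{\rm vec}$ vectors that reduces to a symmetric space sigma model in 3D. On any of its near horizon geometries with $SL(2)\times U(1)$ symmetry and spherical topology, the axisymmetric modes have integer weights and no logarithms. Their number is
\begin{equation}
\label{axi}
n_{\rm sc}\quad(h=1)~,\qquad n_{\rm sc}+2n_{\rm vec}\quad(h=2)~,\qquad n_{\rm sc}+2n_{\rm vec}+2\quad(h\geq3)~.
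\end{equation}
The example of Kerr shows that the restriction to axisymmetric modes is necessary here.
\end{itemize}

The derivation of \eqref{main} also explains why the weights are integers. They can be read off from stationary perturbations, which are governed by a 3D sigma model. On the ergo-free branch the 3D base is flat and the background is nilpotent. The fluctuation equations are then triangular, with the flat Laplace and Dirac operators on the diagonal and $J$ only off the diagonal. Each mode starts with an ordinary multipole of spin $j$ and has weight $h=j+1-q$, where $q$ is a Lie algebra grade. For fermions $j$ and $q$ are both half-integral.

Earlier extensions of \cite{LZ} treat spherically symmetric modes of static black holes in ${\cal N}=2$ theories \cite{CV,ZZ}. With rotation, integer weights are known for axisymmetric modes of Kerr-Newman \cite{HKRS,GS} and for modes of 5D vacuum horizons that preserve both rotations \cite{DR,Mur}. The closest work is that of Murata \cite{Mur}. He found numerically that the axisymmetric weights of Kaluza-Klein black holes are independent of the parameters, and asked for an analytic proof. We know of no earlier determination of the coupled non-axisymmetric or fermionic spectrum on the ergo-free branch.

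Our tools are borrowed. The two harmonic function form of the background is due to Cl\'ement \cite{Cle,TW}. The use of nilpotent gradings to solve for extremal backgrounds step by step was developed in \cite{GLP,BMP,BR,Bos}. We apply it to all fluctuations, including those that leave the nilpotent subgroup, curve the base, or are fermionic. For \eqref{axi} we use the description of near horizon geometries as geodesics \cite{HI}; linearization around such geodesics appears in \cite{HKWX}. We work in classical two-derivative supergravity throughout and make no claim about quantum corrections to the weights.

Section \ref{sec:bh} introduces the backgrounds, defines the spectrum, and derives the triangular system. Section \ref{sec:spec} solves it and establishes \eqref{main}. Section \ref{sec:axi} derives \eqref{axi} by an independent method, which also provides a check on \eqref{main}.

\section{Black Holes and Their Fluctuations}
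\label{sec:bh}

\subsection{The Rotating NonBPS Backgrounds}

Up to duality and an overall scale, the nonBPS black holes are those of Kaluza-Klein (KK) theory \cite{Ras,Lar,CGLZ}. On the ergo-free branch the near horizon geometry \cite{AGJST} lifts to the 5D vacuum metric
\begin{equation}
\label{5d}
ds_5^2=N_{ab}(dx^a+\omega^a)(dx^b+\omega^b)+H_+d\vec x^{\,2}~,\qquad
N=\frac1{H_+}\begin{pmatrix}1&f\\ f&H_-\end{pmatrix}~,\qquad H_\pm=\frac12f^2\pm g~.
\end{equation}
Here $x^a=(t,y)$, $*d\omega^t=dg$ and $*d\omega^y=df$. The functions
\begin{equation}
f=\frac{\sqrt2}{r}~,\qquad g=\frac{\alpha\cos\theta}{r^2}~,\qquad \alpha=\frac{J}{J_*}\in(-1,1)
\end{equation}
are harmonic on $\mathbb R^3\setminus\{0\}$. Reduction on $y$ gives a scalar determined by $H_-/H_+$ and the 4D metric
\begin{equation}
\label{4d}
ds_4^2=W\Big(-r^2d\hat t^{\,2}+\frac{dr^2}{r^2}+d\theta^2\Big)+\frac{(1-\alpha^2)\sin^2\theta}{W}\,(d\phi+\kappa r\,d\hat t\,)^2~,
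\end{equation}
with $W=\sqrt{1-\alpha^2\cos^2\theta}$, $\kappa=\alpha/\sqrt{1-\alpha^2}$ and $t=\sqrt{1-\alpha^2}\,\hat t$. At $\alpha=0$ this is AdS$_2\times S^2$. Since $g_{tt}=-r^2/W$, the vector $\partial_t$ is timelike everywhere.

The background preserves a global $USp(8)$. The blocks $s=0,\frac12,1,\frac32,2$ transform in its representations ${\bf 42},{\bf 48},{\bf 27},{\bf 8},{\bf 1}$ and are called the scalar, gaugino, vector, gravitino and KK blocks. Our fermionic blocks are half of those in \cite{LZ}. In ${\cal N}=4$ supergravity the same blocks occur with different multiplicities \cite{CGLZ,LZ}, so it suffices to analyze ${\cal N}=8$.

\subsection{Bulk Modes and Boundary Modes}
\label{sec:def}

The $SL(2)$ isometry is generated by $\partial_t$, the dilatation $D=r\partial_r-t\partial_t$, and a special conformal generator $K$. A field of weight $h$ on AdS$_2$, charged or not, has stationary solutions $r^{-h}$ and $r^{h-1}$, on which the Casimir equals $h(h-1)$. We use this property as the definition because it requires no separation of variables.

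A {\it mode of weight $h$} is a smooth, $t$-independent solution of the complexified linearized equations on $r>0$ that is annihilated by a power of $D+h$. In a $D$-invariant frame its components are $r^{-h}$ times polynomials in $\log r$. We take ${\rm Re}\,h\geq\frac12$, which covers each pair $(h,1-h)$. The space ${\cal S}_h$ of {\it bulk modes} is the quotient by all modes that are pure gauge, with no restriction on the gauge parameter. The absence of logarithmic modes means that $D=-h$ on ${\cal S}_h$.

Suppose that a mode is generated by a gauge parameter $\Lambda$. If $\Lambda$ is stationary we can take it to have weight $h$. Indeed, a power of $D+h$ maps it into the finite dimensional space of stationary symmetries, and these may be added to $\Lambda$ freely.

In general we only know that $\partial_t\Lambda$ lies in the symmetry algebra $\mathfrak s$ of the background. The parameter can be made stationary precisely when $\partial_t\Lambda\in[\partial_t,\mathfrak s]$. Conversely, integrating a symmetry of weight $w$ from $t=0$ gives a parameter of weight $w+1$ that generates a stationary mode. The pure gauge modes that require a time dependent parameter are therefore classified by $\mathfrak s/[\partial_t,\mathfrak s]$. We call them {\it boundary modes}, following \cite{LZ}.

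The bosonic symmetries are $\mathfrak{sl}(2)\oplus\mathfrak u(1)^{28}\oplus\mathfrak r$. The rotation algebra $\mathfrak r$ is $\mathfrak{su}(2)$ for $\alpha=0$. For $\alpha\neq0$ it is $\mathfrak u(1)$: a symmetry must preserve the scalar and hence $\theta$, and the surfaces of constant $\theta$ are warped AdS$_3$ with warping $|\alpha|\sin\theta/W<1$. We show below that there are no fermionic symmetries. Thus the boundary modes are
\begin{equation}
\label{bndy}
h=1:\quad \mathfrak u(1)^{28}\oplus\mathfrak r~,\qquad\qquad h=2:\quad K~.
\end{equation}
The last of these is the Schwarzian mode.

\subsection{Reduction to Three Dimensions}

Stationary configurations of ${\cal N}=8$ supergravity are described by 3D gravity coupled to the coset $E_{8(8)}/{\rm Spin}^*(16)$ \cite{BMG}. We write $d{\cal V}\,{\cal V}^{-1}=Q+P$, with $Q$ in $\mathfrak{so}^*(16)$ and $P$ in the complement $\mathfrak p={\bf 128}$. The fermions are $\psi_i$ in the ${\bf 16}$ and $\chi$ in the ${\bf 128}'$. To linear order in the fermions the equations of motion are
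\begin{align}
&R_{ij}=\langle P_i,P_j\rangle~, && D^iP_i=0~,\label{eomB}\\
&\gamma^iD_i\chi=c_1\gamma^i\gamma^jP_j\cdot\psi_i~, && \epsilon^{ijk}D_j\psi_k=c_2\gamma^j\gamma^iP_j\cdot\chi~,\label{eomF}
\end{align}
and supersymmetry acts as $\delta\psi_i=D_i\epsilon$, $\delta\chi=c_1\gamma^iP_i\cdot\epsilon$. The derivative $D_i$ includes the connection $Q$. The dot denotes the $SO(16)$ invariant map $\Gamma^I_{A\dot A}P^A$ from ${\bf 16}$ to ${\bf 128}'$, or its transpose. The constants $c_{1,2}$ are nonzero and their values will not matter. These are the equations of maximal 3D supergravity \cite{MS}, in the form (2.5, 2.6) of \cite{NS}. Timelike reduction changes only the reality conditions \cite{HJ}, which play no role for complexified modes.

The background lies in the $SL(3)$ subgroup that describes 5D vacuum gravity \cite{Mai}. Define $\tau=-\det N=1/H_+$ and twist potentials by $dV_a=\tau N_{ab}*d\omega^b$. For \eqref{5d} they are $V_a=-(1,f)/H_+$, and the coset matrix becomes
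\begin{equation}
M=\begin{pmatrix}N_{ab}-V_aV_b/\tau&~V_a/\tau\\ V_b/\tau&-1/\tau\end{pmatrix}
=-\begin{pmatrix}0&0&1\\0&1&f\\1&f&H_+\end{pmatrix}=-{\cal V}^{\rm T}\eta{\cal V}~,\qquad
{\cal V}=e^{\frac12(fE_1+gE_2)}~.
\end{equation}
Here $\eta$ is the antidiagonal unit matrix, $E_1$ has ones just above the diagonal, and $E_2=E_1^2$. The two generators commute and lie in $\mathfrak p$. In this frame
\begin{equation}
\label{bg}
g_{ij}=\delta_{ij}~,\qquad Q=0~,\qquad P=\tfrac12\left(df\,E_1+dg\,E_2\right)~.
\end{equation}

The generator $T={\rm diag}(1,0,-1)$ of $\mathfrak{so}(2,1)\subset\mathfrak{so}^*(16)$ obeys $[T,E_n]=nE_n$. We call its eigenvalue $q$ the {\it grade}. Under $SO(2,1)\times USp(8)$ the fields decompose according to their 5D origin:
\begin{equation}
{\bf 128}=([2],{\bf 1})\oplus([1],{\bf 27})\oplus([0],{\bf 42})~,\quad
{\bf 128}'=([\tfrac32],{\bf 8})\oplus([\tfrac12],{\bf 48})~,\quad
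{\bf 16}=([\tfrac12],{\bf 8})~.
\end{equation}
Thus block $s$ has one matter field at each grade $q=-s,\ldots,s$. In addition the KK block contains the 3D metric, to which we assign grade $0$, and the gravitino block contains $\psi_i$ at grades $\pm\frac12$.

The map $\epsilon\mapsto E_1\cdot\epsilon$ is injective. Otherwise a constant spinor in its kernel would be a Killing spinor of the static background, which has none \cite{LZ}. For any $\alpha$, a stationary Killing spinor is constant and satisfies $\gamma^iP_i\cdot\epsilon=0$. Its component of lowest grade is then annihilated by $E_1$, so it vanishes. The kernel and cokernel of $\partial_t$ on the finite dimensional space of Killing spinors have equal dimension, so there are no fermionic boundary modes either.

\subsection{Structure of Fluctuations}

Write $\delta{\cal V}=\xi{\cal V}$ with $\xi\in\mathfrak p$, and $\delta g_{ij}=k_{ij}$. Then $\delta P=d\xi$ and $\delta Q=[\xi,P]$, so the linearized equations around \eqref{bg} are
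\begin{align}
\nabla^2\xi&=[P_i,[P_i,\xi]]+\partial_i(k_{ij}P_j)-\tfrac12P_i\partial_ik_{jj}~,\label{L1}\\
\delta R_{ij}(k)&=2\langle P_{(i},\partial_{j)}\xi\rangle~,\label{L2}\\
\gamma^i\partial_i\chi&=c_1\gamma^i\gamma^jP_j\cdot\psi_i~,\label{L3}\\
\epsilon^{ijk}\partial_j\psi_k&=c_2\gamma^j\gamma^iP_j\cdot\chi~.\label{L4}
\end{align}
The gauge transformations are
\begin{equation}
\label{gauge}
\delta k_{ij}=2\partial_{(i}v_{j)}~,\quad\delta\xi=v_iP_i~,\qquad\qquad\delta\psi_i=\partial_i\epsilon~,\quad\delta\chi=c_1\gamma^iP_i\cdot\epsilon~.
\end{equation}
Every term on the right hand side of (\ref{L1}--\ref{L4}) contains $P$, which has grades $1$ and $2$. Therefore {\it each field is sourced only by fields of strictly lower grade}.

Under a dilatation ${\cal V}(b\vec x)=b^{-T}{\cal V}(\vec x)\,b^T$. The right factor is the rescaling of $t$. The left factor is a local frame rotation that multiplies a field of grade $q$ by $b^{-q}$. The 3D fermions are also rescaled by $|g_{tt}|^{-1/4}\propto r^{-1/2}$ relative to the 4D ones. Up to logarithms, the Cartesian components of a mode of weight $h$ therefore scale as
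\begin{equation}
\label{deg}
\xi_q\sim r^{-h-q}~,\qquad k_{ij}\sim r^{-h}~,\qquad\chi_q,\ \psi_{i,q}\sim r^{-h-q-\frac12}~.
\end{equation}
We denote by ${\cal T}_h$ the space of such solutions modulo \eqref{gauge}.

\section{Spectrum on the Ergo-Free Branch}
\label{sec:spec}

We first compute ${\cal T}_h$ and relate it to ${\cal S}_h$ in general terms. We then count the modes with $h\geq2$ and finally those with $h=1$, which are special. The outcome is collected in section \ref{sec:sum}.

\subsection{Flat Space Preliminaries}
\label{sec:flat}

We need to invert four operators on $\mathbb R^3\setminus\{0\}$, acting on powers of $r$ times polynomials in $\log r$.

\bigskip\noindent{\bf\emph{Laplace and Dirac equations}}

On fields with total angular momentum $j$ we have
\begin{equation}
r^2\nabla^2=(r\partial_r-j)(r\partial_r+j+1)~,\qquad(\vec\gamma\cdot\vec x)(\vec\gamma\cdot\vec\partial)=r\partial_r-\vec\sigma\cdot\vec L~,
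\end{equation}
where $\vec\sigma\cdot\vec L$ takes the values $j-\frac12$ and $-j-\frac32$, once each. For the scalings \eqref{deg} both operators have a kernel only when
\begin{equation}
\label{poles}
j=h-1+q\quad\text{(decaying)}\qquad\text{or}\qquad j=-h-q\quad\text{(growing)}~.
\end{equation}
The kernel is then a single multiplet $[j]$ with no logarithms. For other $j$ the operators are invertible without introducing logarithms. For the values \eqref{poles} the inhomogeneous equation can still be solved, with one more power of $\log r$.

\bigskip\noindent{\bf\emph{Closed forms}}

We say that a $p$-form has degree $w$ if its components scale as $r^{w-p}$. A closed form $\Omega$ of degree $w\neq0$ is exact:
\begin{equation}
\label{hom}
\Omega=d\big({\cal L}_{r\partial_r}^{-1}\,i_{r\partial_r}\Omega\big)~.
\end{equation}
This primitive commutes with rotations and introduces no logarithms. If $w=0$, integration in $\log r$ reduces $\Omega$ to its restriction to the unit sphere. A closed one-form of degree $0$ therefore always has a primitive, and a closed two-form has one if and only if its flux vanishes.

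\bigskip\noindent{\bf\emph{Einstein equation}}

The linearized Einstein tensor is $\frac12\epsilon_{iab}\epsilon_{jcd}\partial_a\partial_ck_{bd}$. Let $G_{ij}\sim r^{-h-2}$ be a symmetric, conserved source. For each $j$ it defines a closed two-form of degree $-h\neq0$, so $G_{ij}=\epsilon_{iab}\partial_aA_{bj}$. The symmetry of $G_{ij}$ says that $B_{bj}=A_{bj}-\delta_{bj}A_{ll}$ is conserved on the index $j$. It thus defines closed two-forms of degree $1-h$. If these are exact, $B_{bj}=\epsilon_{jcd}\partial_cC_{bd}$, then $k_{bd}=2C_{(bd)}$ solves the equation.

For $h\neq1$ this gives a solution that is covariant under rotations and has no new logarithms. For $h=1$ a solution exists if and only if the flux of $B$ vanishes. An integration by parts identifies this flux with the torque
\begin{equation}
\label{torque}
\oint dS_i\,\epsilon_{bmj}\,x_mG_{ij}~.
\end{equation}
Since $\mathbb R^3\setminus\{0\}$ is simply connected, the solution is unique up to $\partial_{(i}v_{j)}$.

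\subsection{Leading Multipoles}

Take a nonzero class in ${\cal T}_h$ and choose a representative whose lowest nonvanishing grade is as large as possible. At that grade the equations have no sources. If $k$ or $\psi$ is present there it is pure gauge, and removing it affects only higher grades. What remains is a solution of the Laplace or Dirac equation, which we call the {\it leading multipole}. It must satisfy \eqref{poles}. Since $j\pm q$ is an integer for both bosons and fermions, {\it $h$ is an integer}.

The leading multipole is ambiguous only through transformations \eqref{gauge} with $\delta k=\delta\psi=0$. Translations and constant spinors $\epsilon_{-1/2}$ have $h=1$. Rotations and constant spinors $\epsilon_{1/2}$ have $h=0$, outside our range.

Conversely, we try to extend a given multipole by solving (\ref{L1}--\ref{L4}) in order of increasing grade. The Laplace and Dirac equations can always be solved. The other two require conserved sources. Only $\xi_{-2},\xi_{-1}$ enter \eqref{L2}, and only $\chi_{-3/2},\chi_{-1/2}$ enter \eqref{L4}. These four fields obey source-free equations. Since $\partial_iP_j$ is symmetric and traceless, we find
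\begin{align}
\partial_i\big(2\langle P_{(i},\partial_{j)}\xi\rangle-\delta_{ij}\langle P_l,\partial_l\xi\rangle\big)&=\langle P_j,\nabla^2\xi\rangle=0~,\\
\partial_i\big(\gamma^j\gamma^iP_j\cdot\chi\big)&=\gamma^jP_j\cdot\gamma^i\partial_i\chi=0~.
\end{align}
The only remaining obstructions are fluxes. The source for $\psi_q$ is a two-form of degree $\frac12-h-q$, so its flux can be nonzero only for $h=1$, $q=-\frac12$. The torque \eqref{torque} also matters only for $h=1$. Hence {\it for $h\geq2$ the space ${\cal T}_h$ has exactly one mode for each multipole \eqref{poles}}.

\subsection{Return to Four Dimensions}

The reduction replaces the spatial parts of the $28$ vector potentials, and the one-form $\omega^t$, by dual scalars. Given an element of ${\cal T}_h$, the perturbations of these one-forms are primitives of closed two-forms of degrees $-h$ and $-h-1$. They exist by \eqref{hom} and are unique up to stationary gauge transformations. The fermions are related algebraically.

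Conversely, a 4D mode determines the perturbations of the $28$ magnetic potentials and of the twist potential by integration of closed one-forms, of degrees $1-h$ and $2-h$. Additive constants are therefore allowed at $h=1$ and $h=2$, respectively. These constant shifts are invisible in 4D, but they are nontrivial in ${\cal T}_h$. They have $k=0$, so only a translation could undo them, and a translation would change $g_{tt}=-r^2/W$.

We obtain ${\cal S}_h$ from ${\cal T}_h$ by removing these shifts and the boundary modes \eqref{bndy}. In terms of $USp(8)$ representations we must remove
\begin{equation}
\label{remove}
h=1:\quad 2\times({\bf 27}\oplus{\bf 1})\oplus\mathfrak r~,\qquad\quad h=2:\quad2\times{\bf 1}~,\qquad\quad h\geq3:\quad\text{nothing}~.
\end{equation}
Apart from $\mathfrak r$ at $\alpha=0$, all of these have azimuthal number $m=0$. Every step so far commutes with $U(1)\times USp(8)$, so we can count by subtracting characters.

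\subsection{Modes with $h\geq2$}

\noindent{\bf\emph{Multiplicities}}

In block $s$ the decaying multipoles have $j=h-1+q\geq0$ with $q=-s,\ldots,s$. When $h-1\geq s$ these are exactly the spins in $[h-1]\otimes[s]$, and there are neither growing multipoles nor subtractions. This covers every case with $h\geq2$ except two.

For $h=2$, $s=\frac32$ the spins are $j=\frac12,\frac32,\frac52$, which make up $[1]\otimes[\frac32]$. For $h=2$, $s=2$ the decaying multipoles have $j=0,1,2,3$, and there is one growing multipole, the constant $\xi_{-2}$. Removing the two singlets in \eqref{remove} leaves $j=1,2,3$, which make up $[1]\otimes[2]$.

\bigskip\noindent{\bf\emph{Absence of logarithms}}

Multipoles of different grades have the same weight and are coupled by the background, so resonances could produce logarithms. They are excluded by a selection rule. Start from a decaying multipole of grade $q_0$ and spin $j_0=h-1+q_0$. We claim that it has an extension in which the fields of grade $q$ contain no logarithms and only angular momenta
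\begin{equation}
\label{sel}
j\leq j_0+\tfrac12(q-q_0)~.
\end{equation}

Assume this for all grades below $q$. Each factor of $P$ in a source either contains $f$, which adds one unit of grade and no angular momentum, or contains $g$, which adds two units of grade and at most one unit of angular momentum. The sources at grade $q$ therefore obey \eqref{sel}. For $k$ and $\psi$ we use the covariant primitives of section \ref{sec:flat}, which preserve this bound and introduce no logarithms. For $\xi$ and $\chi$ a logarithm requires one of the spins \eqref{poles}. The growing value $-h-q$ is negative, because $q>q_0\geq1-h$. The decaying value is $j_0+(q-q_0)$, which exceeds the bound \eqref{sel}. This completes the induction.

The constant multipole at $h=2$ needs no such argument. If $X$ is the generator of grade $-2$, the global $E_{8(8)}$ symmetry provides the extension $k=0$, $\xi=({\cal V}X{\cal V}^{-1})_{\mathfrak p}$, which is polynomial in $f$ and $g$. Thus $D=-h$ on ${\cal T}_h$, and hence on ${\cal S}_h$, for all $h\geq2$.

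As an illustration, in the vector block the only nontrivial extension is
\begin{equation}
\xi_{-1}\propto\frac{Y_{jm}}{r^{j+1}}~,\qquad\xi_0=0~,\qquad\xi_1=\frac{[E_1,[E_1,\xi_{-1}]]}{4(2j+3)\,r^2}~,\qquad h=j+2~.
\end{equation}
The rotation does not appear at all, because any term in \eqref{L1} that contains $g$ would raise the grade by at least three in this block.

\subsection{Modes with $h=1$}

Now the decaying multipoles have $j=q\geq0$ and the growing ones have $j=-1-q$.

\bigskip\noindent{\bf\emph{Scalar, gaugino and vector blocks}}

The scalar block has the single multipole $[0]$, and the gaugino block has the single multipole $[\frac12]$. The vector block has decaying multipoles $[1]\oplus[0]$ and a growing multipole $[0]$. The two copies of ${\bf 27}$ in \eqref{remove} remove both spin zero modes and leave $[1]$.

\bigskip\noindent{\bf\emph{Gravitino block}}

The decaying multipoles are $[\frac32]\oplus[\frac12]$. A constant $\epsilon_{-1/2}$ generates the leading term $\chi_{1/2}\propto\gamma^i\partial_if\,E_1\cdot\epsilon_{-1/2}$. This is nonzero, so the multiplet $[\frac12]$ is pure gauge.

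The growing multipole is a constant $\chi_{-3/2}$. The flux of its source in \eqref{L4} is proportional to
\begin{equation}
\oint dS_i\,\gamma^j\gamma^i\partial_jf\;E_1\cdot\chi_{-3/2}=-4\pi\sqrt2\,E_1\cdot\chi_{-3/2}~.
\end{equation}
The map from $\chi_{-3/2}$ to $E_1\cdot\chi_{-3/2}$ is the transpose of $\epsilon_{1/2}\mapsto E_1\cdot\epsilon_{1/2}$, an injection between spaces of dimension $8$. The flux is therefore nonzero and this multipole does not extend. Only $[\frac32]$ remains.

\bigskip\noindent{\bf\emph{KK block}}

The decaying multipoles are $[2]\oplus[1]\oplus[0]$. Translations generate $\xi_1=\frac12v_i\partial_if\,E_1$ and remove $[1]$. The growing multipoles are a constant $\xi_{-1}$, which does not enter \eqref{L2}, and a linear function $\xi_{-2}\propto\vec c\cdot\vec x$. The latter gives the source
\begin{equation}
G_{ij}\propto c_{(i}\partial_{j)}g-\tfrac12\delta_{ij}\,\vec c\cdot\vec\partial g~.
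\end{equation}
As a distribution on $\mathbb R^3$, the right hand side has divergence $\frac12c_j\nabla^2g=2\pi\alpha\,c_j\partial_z\delta^3(\vec x)$. The torque \eqref{torque} is thus a nonzero multiple of $\alpha\,\hat z\times\vec c$. All three choices of $\vec c$ extend when $\alpha=0$, but only $\vec c\parallel\hat z$ extends when $\alpha\neq0$. In both cases the allowed $\vec c$ transform as $\mathfrak r$. The singlet part of ${\cal T}_1$ is then $[2]\oplus[0]\oplus[0]\oplus\mathfrak r$, and \eqref{remove} leaves $[2]$.

This is the one place where the count depends on the rotation. Two solutions become obstructed when $\alpha\neq0$, and two boundary modes disappear with them.

\bigskip
We have found ${\cal S}_1^{(s)}\cong[s]$ in every block. No representation of $U(1)\times USp(8)$ occurs twice in ${\cal S}_1$. Since $D$ commutes with this group, Schur's lemma gives $D=-1$. This completes the derivation of \eqref{main}.

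\subsection{Summary of the Spectrum}
\label{sec:sum}

\renewcommand{\arraystretch}{1.5}
\begin{table}[htbp]
\centering
\begin{tabular}{|c|c||c|c||c|c|c|}
\hline
Block&$s$&${\cal N}=8$&${\cal N}=4$&$h=1$&$h=2$&$h\geq3$\\\hline\hline
Scalar&$0$&$42$&$5n_V-4$&$0$&$1$&$h-1$\\\hline
Gaugino&$\frac12$&$48$&$4n_V$&$\frac12$&$\frac12,\frac32$&$h-\frac32,\ h-\frac12$\\\hline
Vector&$1$&$27$&$n_V+5$&$1$&$0,1,2$&$h-2,\ h-1,\ h$\\\hline
Gravitino&$\frac32$&$8$&$4$&$\frac32$&$\frac12,\frac32,\frac52$&$h-\frac52,\ldots,h+\frac12$\\\hline
KK&$2$&$1$&$1$&$2$&$1,2,3$&$h-3,\ldots,h+1$\\\hline
\end{tabular}
\caption{Bulk spectrum for all $|J|<J_*$. The middle columns give the number of blocks, with $n_V\geq1$ the number of ${\cal N}=4$ matter multiplets. Each entry $j$ on the right stands for modes with $m=-j,\ldots,j$.}
\label{tab}
\end{table}

Table \ref{tab} displays the result. The ${\cal N}=8$ theory has $256(2h-1)$ modes at each positive integer weight. At $J=0$ the label $j$ is the conserved angular momentum, and the table agrees with table 2 of \cite{LZ}, including the lower end of every tower.

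For $J\neq0$ the label $j$ is not the quantum number of any isometry. The modes also acquire charges and masses in AdS$_2$ that do depend on $J$. In the scalar block this can be seen directly, since \eqref{4d} gives
\begin{equation}
W\,\Box=\partial_rr^2\partial_r-\frac1{r^2}(\partial_{\hat t}-\kappa r\partial_\phi)^2+\nabla^2_{S^2}+\kappa^2\partial_\phi^2~.
\end{equation}
A partial wave has charge $\kappa m$ and mass squared $j(j+1)+\kappa^2m^2$. The two effects cancel in the weight, leaving $h(h-1)=j(j+1)$. Our result shows that the weights are equally insensitive to rotation in the coupled blocks.

\section{Axisymmetric Spectrum of General Extremal Horizons}
\label{sec:axi}

When there is an ergoregion $\partial_t$ is no longer timelike everywhere and the base is not flat, so we reduce on $\partial_\phi$ instead. We allow any theory of gravity with $n_{\rm sc}$ neutral scalars and $n_{\rm vec}$ abelian vectors whose spacelike reduction is a sigma model on a Riemannian symmetric space \cite{BMG}. This includes Einstein-Maxwell theory, KK theory, and ${\cal N}=4,8$ supergravity. The background is any smooth solution with a spherical horizon, $SL(2)\times U(1)$ symmetry, and metric
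\begin{equation}
\label{nh}
ds^2=\Gamma(\theta)\Big(-r^2dt^2+\frac{dr^2}{r^2}+d\theta^2\Big)+e^{2U(\theta)}(d\phi+\kappa r\,dt)^2~.
\end{equation}
Fermions have half-integral $m$ and do not contribute to the axisymmetric sector.

\subsection{The Background as a Geodesic}

A stationary and axisymmetric solution with a regular axis can be written in Weyl-Papapetrou form \cite{Car,BMG},
\begin{equation}
\label{WP}
ds^2=e^{2U}(d\phi+B\,dt)^2+e^{-2U}\left[-\rho^2dt^2+e^{2\nu}(d\rho^2+dz^2)\right]~.
\end{equation}
The coset fields obey $D_a(\rho P_a)=0$ with $a=\rho,z$, and $\nu$ follows from
\begin{equation}
\label{nu}
\partial_\rho\nu=\tfrac12\rho\big(\langle P_\rho,P_\rho\rangle-\langle P_z,P_z\rangle\big)~,\qquad\partial_z\nu=\rho\langle P_\rho,P_z\rangle~,
\end{equation}
where $\langle P,P\rangle=2dU^2+\ldots$. For \eqref{nh} the function $\rho=r\sqrt\Gamma e^U$ must be harmonic on the $(r,\theta)$ plane. After rescaling $t$ this gives $\rho=r\sin\theta$ and $z=r\cos\theta$.

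The coset fields are $U$, the 4D scalars $\varphi$, the $2n_{\rm vec}$ electric and magnetic potentials $\zeta$, and the twist potential $\sigma$. The generator $T_\phi$ conjugate to $U$ grades the Lie algebra with eigenvalues $0,\pm1,\pm2$. Accordingly $\mathfrak p$ splits into spaces $\mathfrak p_\mu$ on which ${\rm ad}^2_{T_\phi}=\mu^2$. In the usual triangular frame the components of $P$ are, up to invertible functions of $\varphi$,
\begin{equation}
\label{comp}
\mathfrak p_0:\ (dU,d\varphi)~,\qquad\mathfrak p_1:\ e^{-U}d\zeta~,\qquad\mathfrak p_2:\ e^{-2U}(d\sigma+\zeta\cdot d\zeta)~,
\end{equation}
where the dot is now the symplectic product. The dimensions of these spaces are $n_{\rm sc}+1$, $2n_{\rm vec}$ and $1$. The connection $Q$ is built from the same one-forms, with $dU$ absent. A perturbation $\xi$ is given by \eqref{comp} with $d$ replaced by $\delta$.

By $SL(2)$ invariance the background fields depend on $\theta$ alone. Their equation of motion then says that
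\begin{equation}
P=X\,\frac{d\theta}{\sin\theta}~,\qquad D_\theta X=0~,
\end{equation}
so the background is a geodesic. At $\theta=0$ smoothness requires that $e^U/\theta$, $\varphi$, $\partial_\theta\zeta/\theta$ and $(\partial_\theta\sigma+\zeta\cdot\partial_\theta\zeta)/\theta^3$ are smooth and even. It follows from \eqref{comp} that $X\to T_\phi$ at this pole, and similarly $X\to-T_\phi$ at the other. Since $X$ is parallel, {\it ${\rm ad}_X^2$ has the eigenvalues $0,1,4$ for every background}, with the multiplicities just listed.

\subsection{Axisymmetric Modes}

The argument that leads to \eqref{WP} applies at linear order. The obstructions to circularity are constant by the field equations and vanish on the axis. The perturbed $\rho$ and its harmonic conjugate $z$ then serve as coordinates, up to a translation of $z$. In a frame that is parallel along the geodesic, the perturbation obeys
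\begin{equation}
\label{jac}
\nabla^2\xi=\frac1{\rho^2}\,{\rm ad}_X^2\,\xi\qquad\Longrightarrow\qquad\Big(\nabla^2-\frac{\mu^2}{\rho^2}\Big)\xi_\mu=0~,
\end{equation}
where $\nabla^2$ is the flat axisymmetric Laplacian. All dependence on the background has dropped out. It remains to impose smoothness on the axis.

\bigskip\noindent{\bf\emph{Regularity}}

Call $\xi$ {\it regular} if each $\xi_\mu$ is $\rho^\mu$ times a smooth function of $(\rho^2,z)$ near the axis. Equivalently, $\xi_\mu$ is smooth with parity $(-1)^\mu$ in $\theta$, and $\xi_2$ vanishes at the pole. This condition is the same in the triangular and parallel frames. Indeed, the components of $Q_\theta$ are smooth with parity $(-1)^{\mu+1}$. Parallel transport from the pole is therefore smooth, starts at the identity, and commutes with $\theta\to-\theta$ combined with $(-1)^\mu$.

A smooth 4D mode gives a regular $\xi$. The one-form $d\delta\zeta$ vanishes on the axis, so $\delta\zeta$ is constant on each half of it. A nonzero constant cannot have weight $h$, so $\delta\zeta={\cal O}(\rho^2)$. In the same way the identity
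\begin{equation}
d(\delta\sigma+\zeta\cdot\delta\zeta)=\delta(d\sigma+\zeta\cdot d\zeta)+2\,d\zeta\cdot\delta\zeta
\end{equation}
gives $\delta\sigma+\zeta\cdot\delta\zeta={\cal O}(\rho^4)$. All these functions are smooth and even in $\rho$.

Conversely, a regular $\xi$ gives a smooth mode. The function $B$ and the time components of the gauge potentials are obtained by integrating one-forms built from $\rho e^{-4U}*(d\sigma+\zeta\cdot d\zeta)$ and $\rho e^{-2U}*d\zeta$. The variations of these forms are smooth for regular $\xi$. Equations \eqref{nu} show that $\delta(\nu-2U)$ is smooth and constant along each half of the axis. Having weight $h$, it vanishes there, so no conical singularity arises. The only free integration constants are $n_{\rm vec}+1$ shifts of the time components, at $h=1$.

\bigskip\noindent{\bf\emph{Counting}}

A regular solution of \eqref{jac} is a harmonic function on $\mathbb R^3\setminus\{0\}$ with azimuthal number $\mu$. The solutions of weight $h$ are therefore
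\begin{equation}
\xi_\mu\propto r^{-h}P^\mu_{h-1}(\cos\theta)~,\qquad h=\mu+1,\ \mu+2,\ \ldots
\end{equation}
with no logarithms. There are $n_{\rm sc}+1$ of them at $h=1$, then $n_{\rm sc}+2n_{\rm vec}+1$ at $h=2$, and $n_{\rm sc}+2n_{\rm vec}+2$ at each $h\geq3$.

We must still remove the pure gauge modes, whose parameters we can average over $\phi$. A symmetry that commutes with $\partial_\phi$ preserves $U(\theta)$ and projects to an isometry of AdS$_2$. Such symmetries form $\mathfrak{sl}(2)\oplus\mathfrak u(1)^{n_{\rm vec}+1}$. By section \ref{sec:def} there are $n_{\rm vec}+1$ boundary modes at $h=1$ and one at $h=2$. Those at $h=1$ are exactly the integration constants above. The one at $h=2$ removes one solution. Finally, the translation of $z$ removes the solution $\xi=P_z=-X/r$ at $h=1$. What remains is \eqref{axi}.

\subsection{Summary and Comparison}

For ${\cal N}=8$ supergravity $n_{\rm sc}=70$ and $n_{\rm vec}=28$. Every horizon of the form \eqref{nh} therefore has $70$ axisymmetric modes at $h=1$, $126$ at $h=2$, and $128$ at each higher integer. On the ergo-free branch the same numbers follow from table \ref{tab} by counting the bosonic multiplets, each of which contains one state with $m=0$:
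\begin{equation}
42+27+1=70~,\qquad42+3\cdot27+3=126~,\qquad42+3\cdot27+5=128~.
\end{equation}
The two computations reduce on different Killing vectors and treat the lowest modes differently, so their agreement tests both.

For KK theory $n_{\rm sc}=n_{\rm vec}=1$, and \eqref{axi} gives the multiplicities $1,3,5,5,\ldots$ on both the slowly and the fast rotating branch. This derives analytically the sequence that Murata found numerically \cite{Mur}. For Einstein-Maxwell theory the weights begin at $h=2$, in agreement with \cite{GS}.

\end{document}
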